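\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Rothschild--Stein-Type Theorem for Equations with Coefficients Measurable in Time and Related Degenerate Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
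\maketitle

\begin{abstract}
Maximal $L^p$ and Schauder estimates are proved for parabolic equations built on arbitrary H\"ormander vector fields, with drift, whose leading coefficients are only measurable in time. As a consequence, the Stroock--Varadhan uniqueness theorem is extended to the related degenerate diffusions.
\end{abstract}

\section{Introduction}

Let $M$ be a compact connected $d$-dimensional manifold without boundary, with a smooth positive density $dx$, and let $X_0,X_1,\dots,X_q$ be smooth real vector fields on $M$. Given a $q$-dimensional Wiener process $W$ and a bounded, uniformly positive definite $q\times q$ matrix $a(t,x)$, consider the diffusion
\begin{equation}\label{sde}
d\xi_t=X_0(\xi_t)\,dt+X_i(\xi_t)\circ dN^i_t,\qquad dN_t=\sqrt{2a(t,\xi_t)}\,dW_t .
\end{equation}
Repeated indices $i,j$ are summed from $1$ to $q$. For fixed $T\in(0,\infty)$, the function $u(t,x)=E\int_t^Tf(s,\xi^{t,x}_s)\,ds$ formally solves
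\begin{equation}\label{pde}
\left\{\begin{aligned}
-\partial_tu&=X_0u+a^{ij}(t,x)X_iX_ju+f,\qquad (t,x)\in(0,T)\times M;\\
u(T,\cdot)&=0 .
\end{aligned}\right.
\end{equation}
The fields $X_1,\dots,X_q$ need not span the tangent spaces. We assume only the parabolic H\"ormander condition, and we ask whether
\begin{equation}\label{goal}
\sum_{i,j}\|X_iX_ju\|_{L^p}+\|(\partial_t+X_0)u\|_{L^p}\le C\|f\|_{L^p}
\end{equation}
and its H\"older counterpart hold when $a$ has no regularity in $t$. This is the natural setting when $a$ is random or controlled.

For smooth coefficients, \eqref{goal} is the sharp form of H\"ormander's theorem \cite{H} due to Rothschild and Stein \cite{RS}. It was extended to VMO coefficients, and Schauder estimates were obtained for H\"older coefficients, by Bramanti and Brandolini \cite{BB1,BB2} and, with a drift, by Bramanti and Zhu \cite{BZ}. These works freeze the coefficients in all variables, so they need regularity in time as well.

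For uniformly parabolic equations no such regularity is needed; see \cite{Br,Lo} for Schauder estimates and \cite{SV,K07} for $L^p$ estimates. The same is true for Kolmogorov operators, where the $X_i$ are constant and $X_0$ is linear; see Dong and Yastrzhembskiy \cite{DY} and Biagi and Bramanti \cite{BiB1,BiB2}. In both classes the equation with $a=a(t)$ is solved explicitly by the Fourier transform. For general vector fields there is no such formula. Moreover, the operators $a^{ij}(t)X_iX_j$ at different times do not commute, and their commutators are not of lower order in the scale defined by the $X_i$.

What is known for general vector fields and time-measurable coefficients is hypoellipticity. It was proved, without drift brackets, by Krylov \cite{K14} for parabolic equations and by Qiu \cite{Q} for backward stochastic partial differential equations (BSPDEs). Bramanti \cite{B21} gave quantitative smoothness estimates on Carnot groups. These results do not give \eqref{goal}. In fact, \eqref{goal} is false in the generality of \cite{K14,Q}, where the vector fields themselves vary measurably in time.

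\begin{exam}\label{exam}
On the two-dimensional torus let $A=\partial_x^2+(\sin x\,\partial_y)^2$. The form domain of $A$ is not contained in $H^1$, as the functions $\varphi(\sqrt n\,x)\cos(ny)$ with $\varphi\in C_c^\infty(\bR)$ show. Pick $g\notin H^1$ in this domain and put
$$u(t)=(2-t)e^{(t-1)A}g\ \text{ for }1\le t\le2,\qquad u(t)=e^{(1-t)\Delta}g\ \text{ for }0\le t\le 1 .$$
Let $A(t)=A$ for $t>1$ and $A(t)=\Delta$ for $t<1$. Each $A(t)$ is a H\"ormander sum of squares. By the spectral theorem $\partial_tu+A(t)u\in L^2$, while $A(t)u\notin L^2$.
\end{exam}

The question is therefore whether measurability in time suffices when the fields are fixed, as in \eqref{pde}. To our knowledge it has remained open outside the uniformly parabolic and Kolmogorov classes. We show that it does suffice, for every system satisfying the parabolic H\"ormander condition. We prove \eqref{goal} for all $p\in(1,\infty)$ when $a$ has small mean oscillation in $x$, and the Schauder estimate when $a$ and $f$ are H\"older continuous in $x$. We deduce that \eqref{sde} has a unique solution in law when $a$ is continuous in $x$, uniformly in $t$. This extends the theorem of Stroock and Varadhan \cite{SV}. For Kolmogorov-type systems such results are due to Priola \cite{P} and Menozzi \cite{Me}.

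Our starting point is the method of \cite{Q}. It consists of an energy estimate for the derivatives $X_iu$ in Sobolev spaces of any real order, a commutator inequality, and an iteration on shrinking sets. None of these steps differentiates the coefficients in time. We add the drift brackets by Kohn's argument \cite{Ko} and run the method at every point and every scale, in the charts of Nagel, Stein and Wainger \cite{NSW}. This gives kernel bounds, as in S\'anchez-Calle \cite{SC}, and these bounds are blind to the time regularity of $a$. The Fourier transform is then replaced by the almost orthogonality of the contributions of different time lags. Dependence on $x$ is handled by Krylov's mean oscillation method \cite{K07}.

Section 2 contains the notation and the main result (Theorem \ref{main}). Section 3 treats coefficients depending only on time. The main result is proved in Section 4.

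\section{Preliminaries and main results}

Points of $\bR\times M$ are written $z=(t,x)$ and $\zeta=(s,y)$. Put
$$Y=\partial_t+X_0,\qquad L_a=Y+a^{ij}X_iX_j .$$
We write $|E|$ for the measure of a set $E$ and $(g)_E$ for the mean of $g$ over $E$. For $\lambda\in(0,1]$, let $\bS_\lambda$ be the convex set of real $q\times q$ matrices, not necessarily symmetric, with $a\xi\cdot\xi\ge\lambda|\xi|^2$ and operator norm at most $\lambda^{-1}$.

\medskip
$(\cA)$ \textit{The function $a:\bR\times M\to\bS_\lambda$ is Borel measurable.}
\medskip

Set $\bV_0=\emptyset$, $\bV_1=\{X_1,\dots,X_q\}$ and, for $n\ge2$,
$$\bV_n=\{[X_k,V]:V\in\bV_{n-1},\,1\le k\le q\}\cup\{[X_0,V]:V\in\bV_{n-2}\}.$$

$(\cH)$ \textit{For some $n_0$, the fields in $\bV_1\cup\dots\cup\bV_{n_0}$ span $T_xM$ at every $x\in M$.}
\medskip

Both assumptions are in force from now on. Constants $C$ may depend on $\lambda$, on $M$ and its density, on the vector fields, and on fixed exponents. They never depend on the regularity of $a$ in $t$.

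List the elements of $\bV_1,\dots,\bV_{n_0}$ as $Z_l$, with weight $d_l=n$ for the entries from $\bV_n$, and give $Y$ weight $2$. By the Jacobi identity and $(\cH)$, the bracket of two of these fields is a combination, with smooth coefficients, of those $Z_l$ whose weight is at most the sum of the two weights. A \emph{word} is a product $D=Z_{l_1}\cdots Z_{l_k}$, possibly empty. Its weight is $|D|=d_{l_1}+\dots+d_{l_k}$.

Let $\delta(z,\zeta)$ be the infimum of those $r>0$ for which $z$ and $\zeta$ are joined in unit time by a curve with velocity
$$c_0r^2Y+\sum_lc_lr^{d_l}Z_l,$$
where the $c$'s are measurable and bounded by $1$. This is a metric, invariant under time translations. Its balls are denoted by $B(z,r)$. Let $z^s$ be the point at time $s$ on the integral curve of $Y$ through $z$. Then
\begin{equation}\label{dist}
|t-s|^{1/2}\le\delta(z,\zeta)\le C(1+|t-s|^{1/2}),\qquad \delta(z^s,\zeta)\le2\delta(z,\zeta).
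\end{equation}

\begin{lem}\label{geom}
(i) For all $r>0$, $|B(z,2r)|\le C|B(z,r)|$. There is $\nu\geq 2$ such that $|B(z,r)|\ge C^{-1}r^\nu$ for $r\le1$. For $r\ge1$, $|B(z,r)|$ is comparable to $r^2$.

(ii) There is a Euclidean ball $\bB\subset\bR\times\bR^d$, centered at $0$, with the following property. For each $z$ and $r\le1$ there is a smooth embedding $\Phi:\bB\to B(z,r)$ with $\Phi(0)=z$, whose Jacobian is comparable to $|B(z,r)|$ and whose time component at $(\tau,y)\in\bB$ is $t+r^2\tau$. The pull-backs of $r^2Y$ and $r^{d_l}Z_l$ are bounded in every $C^m(\bB)$, and some $d+1$ of them have determinant bounded away from zero. All bounds are uniform in $z$ and $r$.

(iii) For all $z$, $r$, $s$, we have $|\{y:(s,y)\in B(z,r)\}|\le Cr^{-2}|B(z,r)|$. Consequently, for $\beta<2$ and $s\ne t$,
\begin{equation}\label{slice}
\int_M\frac{\delta(z,\zeta)^\beta}{|B(z,\delta(z,\zeta))|}\,dy\le C|t-s|^{\beta/2-1}.
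\end{equation}
\end{lem}

\begin{proof}
For $r\le 1$, (i) and (ii) are the theorem of Nagel, Stein and Wainger \cite{NSW}; see \cite[Section 4]{St} for the bounds on the pull-backs. There $\Phi$ is the exponential map at $z$ of a basis chosen among the scaled fields. Every such basis contains $r^2Y$, which gives the time component. For $r\ge1$, (i) and the first claim of (iii) follow from \eqref{dist}.

For $r\le1$, move the slice in (iii) along $Y$ for times at most $r^2$. It stays in $B(z,2r)$, and the Jacobians of the flow are bounded above and below. This proves the first claim. Summing over the shells on which $\delta(z,\zeta)$ is comparable to $2^k|t-s|^{1/2}$, $k\ge0$, gives \eqref{slice}.
\end{proof}

Write $Q_{t_0}=(t_0,\infty)\times M$. For $z\in Q_{t_0}$, the set $B(z,r)\cap Q_{t_0}$ contains $B(z^{t+r^2/4},r/4)$. Hence $Q_{t_0}$ is also a doubling metric measure space of infinite measure, with constants independent of $t_0$. We collect the facts from harmonic analysis that will be used.

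\begin{lem}\label{tools}
(i) (Cotlar--Stein; see \cite[Chapter VII]{S}.) If operators $\cT_n$ on a Hilbert space satisfy $\|\cT_n^*\cT_{n'}\|+\|\cT_n\cT_{n'}^*\|\le C2^{-|n-n'|/2}$, then all their finite sums are bounded in norm by a constant depending only on $C$.

(ii) (\cite[Chapter III]{CW}.) On a doubling metric measure space, let $\cT$ be bounded on $L^2$ and be given, off the support of its argument, by a kernel satisfying \eqref{k1} and \eqref{k2} below with $|D|=2$. Then $\cT$ is bounded on $L^p$ for $1<p<\infty$, with a norm depending only on $p$ and the constants involved.

(iii) (Hardy--Littlewood and Fefferman--Stein; see \cite{CW,DK}.) On such a space put
$$\cM_pg(z)=\sup_{B\ni z}(|g|^p)_B^{1/p},\qquad g^\#(z)=\sup_{B\ni z}(|g-(g)_B|)_B .$$
Then $\cM_{p_1}$ is bounded on $L^p$ for $1\le p_1<p<\infty$. If the space has infinite measure, then $\|g\|_p\le C\|g^\#\|_p$ for $g\in L^p$, $1<p<\infty$.
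\end{lem}

\begin{defn}
The space $\cW^p$ consists of the functions $u$ on $Q_0$ which vanish for $t>T$ and for which $u$ and the distributions $X_iu$, $X_iX_ju$, $Yu$ belong to $L^p(Q_0)$. Its norm is the sum of these $L^p$ norms. A solution of \eqref{pde} is a function $u\in\cW^p$ with $-L_au=f$ almost everywhere, where $f$ is extended by zero for $t>T$.
\end{defn}

Regularity in the space variable alone is measured by
$$a^\sharp(R)=\sup_{z,\ r\le R}\ \inf_{\bar a}\ (|a-\bar a|)_{B(z,r)},\qquad
[h]_\alpha=\sup_{t,\ x\ne y}\frac{|h(t,x)-h(t,y)|}{\delta((t,x),(t,y))^\alpha},$$
where $\bar a$ runs over the measurable $\bS_\lambda$-valued functions of time. Note that $a^\sharp(R)\to0$ as $R\to0$ if $a$ is in VMO with respect to $\delta$. The same holds if $a(t,\cdot)$ has a modulus of continuity independent of $t$.

\begin{thm}\label{main}
Under assumptions $(\cA)$ and $(\cH)$, the following assertions hold.
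\medskip\\
(i) For each $p\in(1,\infty)$ there is $\gamma>0$, depending only on $p$, $\lambda$ and the vector fields, with the following property. If $a^\sharp(R)\le\gamma$ for some $R>0$, then for every $f\in L^p((0,T)\times M)$ problem \eqref{pde} has a unique solution $u\in\cW^p$, and
\begin{equation}\label{Lp}
\|u\|_{\cW^p}\le C\|f\|_p ,
\end{equation}
where $C$ depends also on $R$ and $T$.
\medskip\\
(ii) Let $\alpha\in(0,1)$, let $[a]_\alpha<\infty$, and let $f$ be bounded with $[f]_\alpha<\infty$. Then each $w=X_iX_ju$ has a continuous version, and
\begin{equation}\label{Sch}
\|w\|_\infty+\sup_{z\ne z'}\frac{|w(z)-w(z')|}{\delta(z,z')^\alpha}+[Yu]_\alpha\le C\big(\|f\|_\infty+[f]_\alpha\big),
\end{equation}
where $C$ depends also on $T$ and $[a]_\alpha$.
\medskip\\
(iii) Let $a$ be symmetric, and let $a(t,\cdot)$ have a modulus of continuity independent of $t$. Then for each $(s,x)\in[0,T)\times M$ the martingale problem for $X_0+a^{ij}X_iX_j$ on $[s,T]$, started at $x$, has exactly one solution. For $p>\nu/2$ and Borel $f\in L^p$, the solution of \eqref{pde} is continuous and $u(s,x)=E\int_s^Tf(t,\xi_t)\,dt$.
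\end{thm}

\begin{rmk}
Compactness of $M$ is no restriction for local estimates. Suppose that fields on $\bR^d$ satisfy $(\cH)$ near a point. Choose cut-offs $\chi_1,\chi_2$, equal to $1$ near that point, with $\chi_2=1$ near the support of $\chi_1$. The fields $\chi_2X_k$, together with the additional diffusion fields $(1-\chi_1)\partial_{x_l}$, satisfy $(\cH)$ on a large torus. Near the point they coincide with the original system. Thus (i) gives \eqref{goal} for functions supported near that point.

We do not treat global estimates on $\bR^d$. Nor do we treat BSPDEs containing the gradient of the martingale integrand, for which Schauder estimates in the super-parabolic case are proved in \cite{LTY}.
\end{rmk}

\section{An $L^2$ theory for coefficients depending only on time}

Until Theorem \ref{frozen}, $\bar a:\bR\to\bS_\lambda$ is a smooth function of time. Its smoothness is used only qualitatively. Put
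$$\cL_{\bar a}=\mu-L_{\bar a},$$
with $\mu$ fixed below. Up to a zero order term, both $\cL_{\bar a}$ and its adjoint are sums of squares plus a drift satisfying H\"ormander's condition on $\bR\times M$. They are therefore hypoelliptic \cite{H}.

For $g\in C^\infty(M)$ and $t\le s$, let $U(t,s)g$ be the value at time $t$ of the solution of $\cL_{\bar a}u=0$ with $u(s)=g$. This solution is smooth, since it is an expectation along a smooth stochastic flow. Integration by parts gives $\langle X_0u+\bar a^{ij}X_iX_ju,u\rangle\le C_0\|u\|^2$ in $L^2(M)$, with $C_0$ independent of $\bar a$. We take $\mu=C_0+1$. Then smooth solutions are unique, and
\begin{equation}\label{U}
\|U(t,s)\|_{L^2\to L^2}\le e^{-(s-t)} .
\end{equation}
For $f\in C_c^\infty(\bR\times M)$ put $Sf(t)=\int_t^\infty U(t,s)f(s)\,ds$. Then $\cL_{\bar a}Sf=f$ and $S\cL_{\bar a}f=f$.

We begin with an interior estimate which is uniform over all points and scales.

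\begin{prop}\label{interior}
Let $r\le1$, and let $u$ be a smooth solution of $\cL_{\bar a}u=0$ or of $\cL_{\bar a}^*u=0$ in $B(z,r)$. For every word $D$ and every $z'\in B(z,r/4)\setminus\{z\}$,
\begin{equation}\label{int}
|Du(z)|+\frac{r}{\delta(z,z')}\,|Du(z)-Du(z')|\le C_D\,r^{-|D|}\,(|u|^2)^{1/2}_{B(z,r)} .
\end{equation}
\end{prop}

\begin{proof}
Pull everything back by $\Phi$, and denote the pull-backs of $u$, $r^2Y$, $rX_i$, $r^{d_l}Z_l$ again by $u$, $Y$, $X_i$, $Z_l$. The fields $Z_l$ and $Y-\partial_\tau$ are tangent to the slices $\{\tau=\text{const}\}$. Each $Z_l$ arises from some $X_k$ by fewer than $n_0$ brackets with $X_1,\dots,X_q,Y$. By Lemma \ref{geom}(ii), each $\partial_{y_k}$ is a combination of the $Z_l$ with coefficients uniformly bounded in every $C^m$.

The equation becomes $Pu=0$, where
$$P=\pm Y-\hat a^{ij}(\tau)X_iX_j+b^iX_i+c$$
and $\hat a$ takes values in $\bS_\lambda$. The functions $b^i,c$ come from $\mu$ and from the divergences of the original fields. Their derivatives along words, and hence all their $y$-derivatives, are uniformly bounded. Using a fixed cut-off, extend $X_i$, $Y-\partial_\tau$, $b^i$ and $c$ to $\bR^{1+d}$ without changing them on the ball $\bB'=\frac12\bB$.

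In this proof, $\|\cdot\|_m$ is the norm of $L^2(\bR;H^m(\bR^d))$, $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\bR^{1+d})$, and $\Lambda=(1-\Delta_y)^{1/2}$. An \emph{operator of order $m$} is a family, indexed by $\tau$, of pseudo-differential operators in $y$ whose symbols are uniformly bounded in $S^m_{1,0}$. The operators that we commute with $Y$ are built from $\Lambda$ and the vector fields, so their $\tau$-derivatives obey the same bounds. Test functions $w$ are smooth, compactly supported in $\tau$ and rapidly decreasing in $y$.

Integration by parts gives
\begin{equation}\label{E}
\sum_i\|X_iw\|_0^2\le C\big(|\langle Pw,w\rangle|+\|w\|_0^2\big).
\end{equation}
The coefficients $\hat a^{ij}(\tau)$ commute with operators acting in $y$. Hence, for $J$ of order $m$,
\begin{equation}\label{comm}
[P,J]=J_iX_i+J_0=X_iJ_i+J_0',\qquad J_i,\,J_0,\,J_0'\text{ of order }m .
\end{equation}
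No derivative of $\hat a$ occurs here.

\emph{Step 1: gradient estimate.} Suppose that $Pw=f+X_ig^i$. Apply \eqref{E} to $\Lambda^mw$, use the second form of \eqref{comm}, and move each $X_i$ onto $\Lambda^mw$. After Young's inequality we obtain, for every real $m$,
\begin{equation}\label{grad}
\sum_i\|X_iw\|_m\le C\big(\|f\|_m+\|g\|_m+\|w\|_m\big).
\end{equation}

\emph{Step 2: brackets.} Put $n(w)=\|Pw\|_0+\|w\|_0$, so that $\|X_iw\|_0\le Cn(w)$. For each $A\in\{X_1,\dots,X_q,Y\}$ and every test function $v$,
\begin{equation}\label{dual}
|\langle Aw,v\rangle|\le Cn(w)\Big(\|v\|_0+\sum_i\|X_iv\|_0\Big).
\end{equation}
For $A=Y$ this follows by expressing $Yw$ through $Pw$ and integrating by parts once.

Let $Z$ be a tangential field with $\|Zw\|_{e-1}\le Cn(w)$ for some $e\in(0,1]$. We claim that
\begin{equation}\label{bracket}
\|[A,Z]w\|_{\beta-1}\le Cn(w),\qquad \beta=e/4 .
\end{equation}
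The field $[A,Z]$ is tangential, and $R=\Lambda^{2\beta-2}[A,Z]$ has order $2\beta-1\le0$. The operators $A+A^*$ and $Z+Z^*$ are multiplications by smooth functions. Therefore
\begin{align*}
\|[A,Z]w\|_{\beta-1}^2&=\langle AZw,Rw\rangle-\langle ZAw,Rw\rangle\\
&=\langle Aw,Jw\rangle+\langle Zw,R_1w\rangle+\langle Aw,R_2w\rangle,
\end{align*}
where $J=(R-R^*)Z$ and $R_1,R_2$ have order $2\beta-1$. The second term is at most $C\|Zw\|_{2\beta-1}\|w\|_0\le Cn(w)^2$. The third is at most $Cn(w)^2$ by \eqref{dual}, because $X_iR_2w=R_2X_iw+[X_i,R_2]w$.

For the first term, note that $J$ has order $2\beta$ and
$$\|Jw\|_{2\beta}\le C\|Zw\|_{4\beta-1}\le Cn(w).$$
By \eqref{comm}, $PJw=JPw+J_iX_iw+J_0w$, so that $\|PJw\|_{-2\beta}\le Cn(w)$. Applying \eqref{E} to $Jw$ gives $\|X_iJw\|_0\le Cn(w)$. Now \eqref{dual} bounds the first term by $Cn(w)^2$, and \eqref{bracket} follows.

Starting from $Z=X_k$ and $e=1$, we obtain $\|Z_lw\|_{\eps-1}\le Cn(w)$ for all $l$, with $\eps=4^{-n_0}$. Apply this to $\Lambda^mw$. By \eqref{comm} and \eqref{grad}, $n(\Lambda^mw)\le C(\|Pw\|_m+\|w\|_m)$. Since the $Z_l$ span the $y$-directions on $\bB'$, we conclude that
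\begin{equation}\label{sub}
\|w\|_{m+\eps}\le C\big(\|Pw\|_m+\|w\|_m\big),\qquad w\in C_c^\infty(\bB').
\end{equation}

\emph{Step 3: iteration.} Take $\chi_1,\chi_2,\chi_3\in C_c^\infty(\bB')$ with $\chi_{k+1}=1$ near the support of $\chi_k$. Since $Pu=0$, we have $P(\chi_2u)=f+X_ig^i$, where $f$ and $g^i$ are multiples of $\chi_3u$ by functions with bounded $y$-derivatives. By \eqref{grad}, $\|X_i(\chi_2u)\|_m\le C\|\chi_3u\|_m$. Next, $P(\chi_1u)$ is a sum of such multiples of $\chi_2u$ and of the $X_i(\chi_2u)$. Thus \eqref{sub} yields
$$\|\chi_1u\|_{m+\eps}\le C\|\chi_3u\|_m .$$
By iteration, every $y$-derivative of $u$ is bounded in $L^2(\frac14\bB)$ by $C\|u\|_{L^2(\bB)}$. By the equation, so is the $\tau$-derivative of every $y$-derivative. Sobolev's embedding bounds the $y$-derivatives pointwise near $0$, and the equation then bounds their $\tau$-derivatives.

In the original variables this says that
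$$r^{|D|}|Du(z)|+r^{|D|+2}|YDu(z)|\le C_D(|u|^2)^{1/2}_{B(z,r)}$$
for every word $D$. Apply this, with radius $r/2$, to $Z_lDu$ and $YDu$ at the points of an almost minimizing curve from $z$ to $z'$. Integrating along the curve and using the doubling property, we get \eqref{int}.
\end{proof}

\begin{lem}\label{kernel}
For every word $D$ there is a function $k_D(z,\zeta)$, continuous for $z\ne\zeta$, such that $DSf(z)=\int k_D(z,\zeta)f(\zeta)\,d\zeta$ whenever $z\notin\operatorname{supp}f$. With $\delta=\delta(z,\zeta)$,
\begin{align}
|k_D(z,\zeta)|&\le\frac{C_D\,\delta^{2-|D|}}{|B(z,\delta)|},\label{k1}\\
|k_D(z,\zeta)-k_D(z',\zeta)|+|k_D(z,\zeta)-k_D(z,\zeta')|&\le\frac h\delta\,\frac{C_D\,\delta^{2-|D|}}{|B(z,\delta)|},\label{k2}
\end{align}
provided that $\delta(z,z'),\delta(\zeta,\zeta')\le h<\delta/16$.
\end{lem}

\begin{proof}
Let $r=\frac14\min(\delta,1)$ and $f\in C_c^\infty(B(\zeta,r))$. Each of the balls $B(z,r)$ and $B(\zeta,r)$ lies in a time interval of length $2r^2$. Hence \eqref{U} gives
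$$\|Sf\|_{L^2(B(z,r))}\le Cr^2e^{-|t-s|}\|f\|_2 .$$
The two balls are disjoint, so $\cL_{\bar a}Sf=0$ in $B(z,r)$. By Proposition \ref{interior},
$$|DSf(z)|\le Cr^{2-|D|}e^{-|t-s|}|B(z,r)|^{-1/2}\|f\|_2 .$$
Thus $f\mapsto DSf(z)$ is represented on $B(\zeta,r)$ by a function $k_D(z,\cdot)$ with the corresponding $L^2$ bound. These local representatives agree on overlaps.

Taking $f=\cL_{\bar a}\varphi$ with $\varphi\in C_c^\infty(B(\zeta,r))$ shows that $\cL_{\bar a}^*k_D(z,\cdot)=0$. So $k_D(z,\cdot)$ is smooth there, and Proposition \ref{interior} applies to it. Since $|B(z,r)|$ and $|B(\zeta,r)|$ are comparable,
\begin{equation}\label{k0}
|k_D(z,\zeta)|\le Cr^{2-|D|}e^{-|t-s|}|B(z,r)|^{-1}.
\end{equation}
For $h<r/4$, the proposition also bounds $|k_D(z,\zeta)-k_D(z,\zeta')|$ by $Ch/r$ times the right side of \eqref{k0}. The same argument, applied to the functional $DSf(z)-DSf(z')$, gives the same bound for $|k_D(z,\zeta)-k_D(z',\zeta)|$.

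This proves the lemma for $\delta\le1$. For $\delta>1$ we have $r=\frac14$, and by \eqref{dist} the factor $e^{-|t-s|}$ decays faster than any power of $\delta$. This gives \eqref{k1}, and also \eqref{k2} for $h<1/16$. For $h\geq 1/16$, \eqref{k2} follows by applying \eqref{k0} to each term.
\end{proof}

Let $\cD=C_c^\infty((-\infty,T)\times M)$. In the rest of the paper, a \emph{ball of $Q_{t_0}$} is a set $B=B(z,r)\cap Q_{t_0}$ with $z\in Q_{t_0}$, and $2^kB=B(z,2^kr)\cap Q_{t_0}$.

\begin{thm}\label{frozen}
Let $\bar a:\bR\to\bS_\lambda$ be measurable and $p\in(1,\infty)$. Let $u\in\cD$, $w=X_iX_ju$ and $f=\cL_{\bar a}u$. For every $t_0$ and every ball $B$ of $Q_{t_0}$,
\begin{align}
\|w\|_{L^p(Q_{t_0})}&\le C\|f\|_{L^p(Q_{t_0})},\label{fLp}\\
(|w-(w)_B|)_B&\le C\sum_{k\ge0}2^{-k}(|f|^p)^{1/p}_{2^kB}.\label{osc}
\end{align}
\end{thm}

\begin{proof}
Mollifying $\bar a$ preserves $\bS_\lambda$ and changes $f$ arbitrarily little in $L^p$. So we may assume that $\bar a$ is smooth. Fix $i,j$, with no summation over them, and put
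$$\cT=X_iX_jS,\qquad K(t,s)=X_iX_jU(t,s),\qquad \kappa=k_{X_iX_j}.$$

\emph{Step 1: boundedness of $\cT$ on $L^2(\bR\times M)$.} Test Lemma \ref{kernel} with products $\varphi(s)g(y)$. This shows that, for $t<s$, the operator $DU(t,s)$ has the kernel $k_D((t,x),(s,y))$. By \eqref{k1}, \eqref{slice} and Schur's test,
\begin{equation}\label{DU}
\|DU(t,s)\|_{L^2\to L^2}\le C_D(s-t)^{-|D|/2},\qquad |D|\ge1 .
\end{equation}
Since $U(t,s)$ maps constants to constants,
\begin{equation}\label{canc}
\int_M\kappa(z,(s,y))\,dy=0,\qquad s>t .
\end{equation}

For $g\in C_c^\infty(\bR\times M)$ we have $\cT g(t)=\int_t^\infty K(t,s)g(s)\,ds$, with a bounded integrand. The part with $s-t>1$ is bounded on $L^2$, because there
$$\|K(t,s)\|\le\|K(t,t+1)\|\,\|U(t+1,s)\|\le Ce^{-(s-t)} .$$
The remaining part is $\sum_{n\ge0}\cT_ng$, where $\cT_n$ is the integral over $4^{-n-1}<s-t\le4^{-n}$. Let $n\ge n'$, and put $\sigma=4^{-n}$ and $\sigma'=4^{-n'}$. By Minkowski's inequality,
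\begin{align*}
\|\cT_n^*\cT_{n'}\|&\le\sigma\sigma'\sup\|K(t,s)^*K(t,s')\|,\\
\|\cT_n\cT_{n'}^*\|&\le\sigma\sigma'\sup\|K(t,s)K(t',s)^*\| .
\end{align*}
In these suprema $s-t\in(\sigma/4,\sigma]$, while $s'-t$ and $s-t'$ lie in $(\sigma'/4,\sigma']$.

For the first product, write
$$K(t,s)^*K(t,s')=U(t,s)^*\,(X_iX_j)^*X_iX_j\,U(t,s').$$
The middle factor is a combination, with smooth coefficients, of words of weight $2$, $3$ and $4$. By \eqref{U} and \eqref{DU}, the norm of the product is at most $C(\sigma')^{-2}$. Hence $\|\cT_n^*\cT_{n'}\|\le C\sigma/\sigma'$.

For the second product, let $z=(t,x)$, $z'=(t',x')$ and $\zeta=(s,y)$. By \eqref{canc}, its kernel is
$$G(x,x')=\int_M\kappa(z,\zeta)\kappa(z',\zeta)\,dy=\int_M\kappa(z,\zeta)\big[\kappa(z',\zeta)-\kappa(z',z^s)\big]\,dy .$$
The first expression, with \eqref{k1} and \eqref{slice}, gives $\int|G|\,dx\le C(\sigma\sigma')^{-1}$. To use the second, we observe that
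$$\int_M|\kappa(z',\zeta)-\kappa(z',z^s)|\,dx'\le C(\sigma')^{-3/2}\,\delta(\zeta,z^s).$$
If $\delta(\zeta,z^s)<\sqrt{\sigma'}/32$, this follows from \eqref{k2} and \eqref{slice} with $\beta=-1$. Otherwise it follows from \eqref{k1} and \eqref{slice} with $\beta=0$. Now \eqref{dist}, and \eqref{slice} with $\beta=1$, give
$$\int_M|G|\,dx'\le C(\sigma')^{-3/2}\int_M|\kappa(z,\zeta)|\,\delta(z,\zeta)\,dy\le C(\sigma')^{-3/2}\sigma^{-1/2}.$$
By Schur's test, $\|\cT_n\cT_{n'}^*\|\le C(\sigma/\sigma')^{1/4}=C2^{-(n-n')/2}$.

The case $n<n'$ follows by taking adjoints. Lemma \ref{tools}(i) now shows that $\cT$ is bounded on $L^2$.

\emph{Step 2: conclusion.} By Lemma \ref{kernel} and Lemma \ref{tools}(ii), $\cT$ is bounded on $L^p$. We have $w=\cT f$, and $\cT f$ at time $t$ depends only on $f$ at later times. We may therefore replace $f$ by $f1_{Q_{t_0}}$. This proves \eqref{fLp}.

Let $B$ have center $z$ and radius $r$. Split $f=f_1+f_2$ with $f_1=f1_{32B}$. The $L^p$ bound and the doubling property give $(|\cT f_1|)_B\le C(|f|^p)^{1/p}_{32B}$. For $z'\in B$, \eqref{k2} gives
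$$|\cT f_2(z')-\cT f_2(z)|\le C\int_{Q_{t_0}\setminus32B}\frac{r\,|f(\zeta)|\,d\zeta}{\delta(z,\zeta)\,|B(z,\delta(z,\zeta))|}\le C\sum_{k\ge6}2^{-k}(|f|)_{2^kB}.$$
These two bounds imply \eqref{osc}.
\end{proof}

\section{Rothschild--Stein-type theorem}

In this section $w$ denotes the matrix $(X_iX_ju)$, and $\cL_a=\mu-L_a$. For every $\bar a=\bar a(t)$ we have
\begin{equation}\label{freeze}
\cL_{\bar a}u=\cL_au+(a-\bar a)^{ij}X_iX_ju .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
\emph{Step 1: short time intervals.} Fix $1<p_1<p_2<p$, an integer $m\ge1$ and $t_0\ge0$. Let $u\in\cD$ vanish outside a time interval of length $h$. Let $B$ be a ball of $Q_{t_0}$ with center $z$ and radius $r$.

Suppose first that $2^mr\le R$. Choose $\bar a$ with $(|a-\bar a|)_{B(z,2^mr)}\le2\gamma$. By doubling, $(|a-\bar a|)_{2^kB}\le C^m\gamma$ for $k\le m$. Insert \eqref{freeze} into \eqref{osc} with exponent $p_1$. Use H\"older's inequality for $k\le m$, and the boundedness of $a-\bar a$ for $k>m$. At every point of $B$ we get
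$$(|w-(w)_B|)_B\le C\cM_{p_1}(\cL_au)+C\Big((C^m\gamma)^{\frac1{p_1}-\frac1{p_2}}+2^{-m}\Big)\cM_{p_2}w .$$

Suppose next that $2^mr>R$. By Lemma \ref{geom}(iii), $w$ vanishes on $B$ outside a set of relative measure at most $Ch4^mR^{-2}$. Hence, at every point of $B$,
$$(|w-(w)_B|)_B\le2(|w|)_B\le C(h4^mR^{-2})^{1-\frac1{p_2}}\cM_{p_2}w .$$

Take the supremum over $B$ and apply Lemma \ref{tools}(iii). With norms over $Q_{t_0}$,
$$\|w\|_p\le C\|\cL_au\|_p+C\Big((C^m\gamma)^{\frac1{p_1}-\frac1{p_2}}+2^{-m}+(h4^mR^{-2})^{1-\frac1{p_2}}\Big)\|w\|_p .$$
Choose first $m$, then $\gamma$, then $h$, so that the last term is at most $\frac12\|w\|_p$. Only $h$ depends on $R$.

\emph{Step 2: the a priori estimate.} A partition of unity in time, together with the identity $Yu=L_au-a^{ij}X_iX_ju$, gives for all $u\in\cD$ and $t_0\geq0$
$$\|w\|_{L^p(Q_{t_0})}+\|Yu\|_{L^p(Q_{t_0})}\le C\big(\|L_au\|_{L^p(Q_{t_0})}+\|u\|_{L^p(Q_{t_0})}\big).$$
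Integrating along $Y$ up to time $T$, we obtain
$$\|u(t_0)\|_{L^p(M)}^p\le C\|Yu\|^p_{L^p(Q_{t_0})}\le C\|L_au\|_{L^p(Q_0)}^p+C\int_{t_0}^T\|u(t)\|_{L^p(M)}^p\,dt .$$
Gronwall's inequality removes the term $\|u\|_p$. Taylor's formula along the flow of $X_i$ gives $\|X_iu\|_p\le C(\|X_i^2u\|_p+\|u\|_p)$. Therefore
\begin{equation}\label{apriori}
\|u\|_{\cW^p}\le C\|L_au\|_p,\qquad u\in\cD .
\end{equation}

\emph{Step 3: density and solvability.} Let $\overline{\cD}$ be the closure in $\cW^p$ of the restrictions to $Q_0$ of functions in $\cD$. Let $I$ be the identity matrix. For $a=I$ and $f\in C_c^\infty((0,T)\times M)$, the smooth solution of \eqref{pde} is such a restriction. By \eqref{apriori}, $L_I$ is an isomorphism of $\overline{\cD}$ onto $L^p((0,T)\times M)$.

Given $u\in\cW^p$, choose $\tilde u\in\overline{\cD}$ with $L_I\tilde u=L_Iu$. Then $u-\tilde u$ is smooth in $Q_0$ by H\"ormander's theorem. It solves the homogeneous equation and vanishes for $t>T$, so it is zero. Thus $\cW^p=\overline{\cD}$, and \eqref{apriori} holds on $\cW^p$.

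Finally, the coefficients $(1-\theta)I+\theta a$, $\theta\in[0,1]$, satisfy the hypotheses with the same constants. The method of continuity completes the proof.
\end{proof}

By the density just proved, \eqref{osc} holds for every $u\in\cW^p$ and every ball of $Q_0$.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Since $a^\sharp(R)\le C[a]_\alpha R^\alpha$, assertion (i) applies for every $p$. By uniqueness, the solution does not depend on $p$. After multiplying $u$ and $f$ by $e^{\mu t}$, we may assume that $\cL_au=f$. Put $F=\|f\|_\infty+[f]_\alpha$.

Let $B$ be a ball of $Q_0$ with center $z$ and radius $r$. We freeze both $a$ and $f$ along the integral curve of $Y$ through $z$:
$$\bar a(s)=a(z^s),\qquad \phi(s)=f(z^s).$$
Let $\psi$ be the function of time which solves $\mu\psi-\psi'=\phi$ and vanishes for $s\ge T$. Then $u-\psi\in\cW^2$ and $X_iX_j(u-\psi)=X_iX_ju$. By \eqref{freeze} and \eqref{dist},
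$$|\cL_{\bar a}(u-\psi)|\le|f-\phi|+C|a-\bar a|\,|w|\le C(2^kr)^\alpha(F+|w|)\quad\text{on }2^kB .$$
Since $\alpha<1$, \eqref{osc} with exponent $2$ yields
\begin{equation}\label{camp}
(|w-(w)_B|)_B\le Cr^\alpha\Big(F+\sup_{k\ge0}(|w|^2)^{1/2}_{2^kB}\Big).
\end{equation}

Fix $p>\nu/\alpha$. For $r\le1$, Lemma \ref{geom}(i) and \eqref{Lp} bound the supremum by $Cr^{-\nu/p}F$. The left side of \eqref{camp} is then at most $Cr^{\alpha-\nu/p}F$. Summing over $r=2^{-l}$, $l\geq0$, at a Lebesgue point of $w$ gives $\|w\|_\infty\le CF$.

Inserting this into \eqref{camp}, we get $(|w-(w)_B|)_B\le Cr^\alpha F$ for all balls. For Lebesgue points $z,z'$, the same summation, started from radius $2\delta(z,z')$, gives $|w(z)-w(z')|\le CF\delta(z,z')^\alpha$. The bound for $[Yu]_\alpha$ follows from equation \eqref{pde}.
\end{proof}

We close by relating \eqref{pde} to the diffusion \eqref{sde}. The approximation below adapts the one used in \cite[Chapter 7]{SV}.

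\begin{proof}[Proof of Theorem \ref{main}(iii)]
Embed $M$ in a Euclidean space, and extend the vector fields and $a$. Solutions of the martingale problem are the laws of weak solutions of \eqref{sde}. These stay on $M$, because the fields are tangent to $M$. They exist, because the coefficients are bounded, measurable in $t$ and continuous in $x$ \cite[Theorem 6.1.7]{SV}.

Fix $p>\nu/2$. By Lemma \ref{geom}(i), the function $\zeta\mapsto\delta(z,\zeta)^2/|B(z,\delta(z,\zeta))|$ is bounded in $L^{p/(p-1)}((0,T)\times M)$, uniformly in $z\in[0,T]\times M$. For $t<s$, the kernel of $U(t,s)$ is $k_D$ with $D$ the empty word. Hence \eqref{k1} gives, for every smooth $\bar a$ and $f\in\cD$,
\begin{equation}\label{sup}
\sup_{[0,T]\times M}|Sf|\le C\|f\|_{L^p(Q_0)} .
\end{equation}
Taking $\bar a=I$, we see that $\cW^p$ embeds in $C([0,T]\times M)$.

Let $\xi$ be any weak solution of \eqref{sde} with $\xi_s=x$. We claim that
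\begin{equation}\label{kry}
E\int_s^T|f(t,\xi_t)|\,dt\le C\|f\|_p\qquad\text{for all Borel }f .
\end{equation}
If $a=\bar a(t)$ is smooth, this follows from \eqref{sup} and It\^o's formula, with $C$ independent of $\bar a$ and of the starting point. If $\bar a(t)$ is measurable, it follows by mollifying $\bar a$ and using the stability of equations with Lipschitz coefficients. As usual, the bound is obtained first for continuous $f$ and then extended to Borel $f$.

In the general case, divide $[s,T]$ into $n$ equal parts, and let $\lfloor t\rfloor$ be the last node not exceeding $t$. Let $\xi^n$ solve \eqref{sde}, with the same $W$ and starting point, and with $a(t,\xi_t)$ replaced by the given process $a^n_t=a(t,\xi_{\lfloor t\rfloor})$. The processes $a^n_t$ converge boundedly to $a(t,\xi_t)$. Hence $\xi^n\to\xi$ uniformly on $[s,T]$, in probability.

Given $\eta>0$, choose $\rho>0$ such that $|a(t,y)-a(t,y')|\le\eta$ whenever $|y-y'|\le\rho$. Put
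$$\theta_n=T\wedge\inf\{t\geq s:|\xi^n_t-\xi_{\lfloor t\rfloor}|>\rho\}.$$
Then $P(\theta_n<T)\to0$. Let $C_n$ be the norm on $L^p$ of the positive functional
$$\ell_n(f)=E\int_s^{\theta_n}f(t,\xi^n_t)\,dt .$$
Conditionally on the past at a node, $\xi^n$ evolves until the next node as a diffusion whose matrix depends only on time. The case already treated therefore gives $C_n\le Cn<\infty$.

For $u\in\cD$, It\^o's formula gives
$$\ell_n(L_au)=Eu(\theta_n,\xi^n_{\theta_n})-u(s,x)+E\int_s^{\theta_n}\big(a(t,\xi_t^n)-a^n_t\big)^{ij}X_iX_ju(t,\xi^n_t)\,dt .$$
By the embedding and \eqref{apriori},
$$|\ell_n(L_au)|\le(C+C\eta C_n)\|L_au\|_p .$$
By assertion (i), $L_a\cD$ is dense in $L^p((0,T)\times M)$. Hence $C_n\le C+C\eta C_n$. Choosing $\eta=1/(2C)$, we get $C_n\le2C$. Letting $n\to\infty$ proves \eqref{kry} for continuous $f$, and hence for Borel $f$.

Now let $u$ solve \eqref{pde}, and approximate it in $\cW^p$ by elements of $\cD$. It\^o's formula for $\xi$, the embedding and \eqref{kry} give
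$$u(s,x)=E\int_s^Tf(t,\xi_t)\,dt .$$
The left side does not depend on the weak solution chosen. Since $f$ is arbitrary and the paths are continuous, the law of $\xi_t$ is determined for every $t$. This holds for every starting point $(s,x)$, so the martingale problem has at most one solution \cite[Theorem 6.2.3]{SV}.
\end{proof}

\end{document}
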